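\documentclass{article}
\usepackage{jcappub}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathrm{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\Dc}{\Delta_{\rm c}}
\newcommand{\Dmin}{\Delta_{\min}}
\newcommand{\aA}{a_{\rm A}}
\newcommand{\aB}{a_{\rm B}}
\newcommand{\dd}{\mathrm{d}}

\title{Tests of General Relativity with Einstein Telescope in the presence of mismodeled events}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Black hole mergers observed by Einstein Telescope (ET) are forecast to tighten the bounds on post-Newtonian deviations from General Relativity by two to four orders of magnitude. These forecasts assume that every event is modeled correctly. We remove this assumption. Working in the Fisher approximation, we allow each of $N$ events to be mismodeled, by an arbitrary amount, with probability $\epsilon<1/2$, and we derive the tightest bound that remains valid. The mismodeled events set no systematic floor: the optimal bound scales as $\max\{N^{-1/2},(\epsilon/N)^{1/3}\}$, and we obtain its constant for small $\epsilon$. Consider any catalog of up to $10^4$ events that is at least three times as precise as its best event, as forecast for ET. For $\epsilon=1\%$ ($5\%$) the bound is then at most $2.8$ ($7.0$) times the ideal one. If the biases are independent of the measurement precision, loud events can calibrate quiet ones. We construct an estimator that then attains the ideal bound, with no asymptotic loss, when $o[(N/\ln N)^{3/4}]$ events are biased, and we prove that this order cannot be improved. We also determine, up to constants, the number of detections needed to exclude General Relativity with a corrupted catalog.}

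\begin{document}
\maketitle

\section{Introduction}

Gravitational waves (GWs) from compact binaries test General Relativity (GR) where gravity is strong and dynamical, and the LIGO-Virgo-KAGRA catalogs have so far given no conclusive evidence of a deviation \cite{GWTC3,GWTC5}. A standard test deforms one post-Newtonian (PN) coefficient of the inspiral phase at a time \cite{TIGER}. The measurements are then combined, either by multiplying likelihoods or through a Gaussian population model \cite{Isi}.

Begnoni et al.\ \cite{Begnoni} applied this test to Einstein Telescope (ET). With about $10^4$ binary black holes, or four months of data, they forecast a gain over GWTC-3 of roughly four orders of magnitude for the dipole term and two for the higher orders. Their combined bound decreases as $N^{-1/2}$ with the number of events, and that of the best single (golden) event as $N^{-1/3}$. Noureen et al.\ \cite{Noureen} recently extended the forecast to networks with Cosmic Explorer. Both studies set systematic errors to zero.

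Real catalogs will contain eccentric binaries, binaries in dense environments, overlapping signals and glitches \cite{Gupta}. The resulting errors can accumulate into a false violation of GR \cite{Moore,Hu,Saini}, and selecting golden events does not cure the problem \cite{Hu}. Ref.~\cite{Begnoni} names such effects as a possible fundamental limit on future tests. Recent proposals diagnose them through their mass dependence \cite{Payne,Passenger}, or absorb them in a mixture of single-event Bayes factors \cite{Chandra}. These methods do not give a bound of guaranteed coverage, nor do they say how much of the forecast precision can be kept.

Here we answer that question for catalogs in which an unidentified minority of the events is mismodeled. We give the optimal bound for any such catalog and limit its cost for ET. We then derive how it scales with $N$, both for arbitrary corruption and for biases that do not depend on distance. Each scaling law comes with a matching lower bound that holds for every method of combining the measurements.

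Our starting point is classical robust statistics. The construction in Sec.~\ref{sec:clip} adapts the least favorable distributions and confidence limits of Huber \cite{Huber65,Huber68}, which Rieder extended to regression \cite{Rieder89}. The regime $\eps\sim N^{-1/2}$ is that of shrinking neighborhoods \cite{Rieder94}. For measurements of equal precision, a fixed corrupted fraction leaves an error that does not decrease with $N$. If the corruption is only a shift of the mean, the error decreases logarithmically \cite{Kotekal}. GW catalogs behave differently because they keep acquiring nearby, very precise events. To our knowledge, the resulting laws \eqref{eq:lawA}, \eqref{eq:lawB} and \eqref{eq:Ndet} for corrupted catalogs, the guarantee \eqref{eq:cert} and the estimator \eqref{eq:TB} are new. The telescoping sum in that estimator is borrowed from multilevel Monte Carlo \cite{Giles}.

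Sec.~\ref{sec:method} introduces the two models of systematics and an estimator for each. Sec.~\ref{sec:valid} compares the setup with the standard analysis. Sec.~\ref{sec:bounds} derives the bounds, Sec.~\ref{sec:falsify} counts the detections needed when GR is violated, and Sec.~\ref{sec:concl} discusses the limitations. The longer proofs are in Apps.~\ref{app:opt}--\ref{app:det}. All results are analytical.

\section{Methodology}\label{sec:method}

We first add systematic errors to the single-event Fisher likelihood, and then describe two ways of combining events. Throughout, $Z$ is a unit Gaussian variable with density $\phi$ and distribution function $\Phi$. We write $u_+=\max(u,0)$, and $\psi_c(u)=\max[-c,\min(u,c)]$ for $u$ clipped at $\pm c$.

\subsection{Single-event measurements with systematic errors}\label{sec:model}

Fix a PN order and let $\delta\equiv\delta\varphi_p$ be its deviation coefficient, taken to be common to all events until Sec.~\ref{sec:falsify}. In the linear signal approximation, the likelihood of event $k$, marginalized over the source parameters, is a Gaussian in $\delta$. Its peak $y_k$ and width $\Delta_k$ are \cite{CV}
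\begin{equation}\label{eq:y}
y_k=\delta+b_k+\Delta_kZ_k,\qquad \Delta_k^2=\{\Gamma_k^{-1}\}_{\delta\delta},\qquad
b_k=\sum_j\{\Gamma_k^{-1}\}_{\delta j}\,(\partial_jh\,|\,h_{\rm true}-h).
\end{equation}
Here $\Gamma_k$ is the Fisher matrix of the template $h$, and the $Z_k$ are independent. For $b_k=0$, the product of the likelihoods has center and width
\begin{equation}\label{eq:ideal}
\bar y=\sum_kw_ky_k,\qquad \Dc=\Big(\sum_k\Delta_k^{-2}\Big)^{-1/2},\qquad w_k=\Dc^2/\Delta_k^2 .
\end{equation}
Its central $90\%$ interval has half-width $a_0=\zeta\Dc$, where $\zeta=\Phi^{-1}(0.95)\simeq1.645$. This is the precision behind the forecast of Ref.~\cite{Begnoni}, and we call it the ideal bound.

We describe systematics by a probability $\eps<1/2$ and a tolerance $\beta\ge0$. Given the widths, the events are independent and follow one of two models.
\begin{itemize}
\item \emph{Model A (arbitrary corruption).} The law of $y_k$ is a mixture. With weight $1-\eps$ it is \eqref{eq:y}, with $|b_k|\le\beta$ and $b_k$ independent of $Z_k$. With weight $\eps$ it is an arbitrary law, which may depend on $k$, on $\delta$ and on all the widths.
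\item \emph{Model B (distance-independent biases).} Eq.~\eqref{eq:y} holds for all events. The $b_k$ are drawn from one unknown law with $P(|b|>\beta)\le\eps$, independently of the widths and of the noise.
\end{itemize}
Model B is a special case of model A. In both, $\eps$ is only an upper limit, and we are not told which events are affected.

We say that an estimator $T$ has \emph{half-width} $a$ if
\begin{equation}\label{eq:cover}
P(T>\delta+a)\le0.05\quad\text{and}\quad P(T<\delta-a)\le0.05
\end{equation}
for every $\delta$ and every law allowed by the model, at the given widths. Then $T\pm a$ is a $90\%$ confidence interval. It gives the upper limit $|T|+a$ on $|\delta|$, which under GR is at most $2a$ with probability at least $90\%$. We denote by $\aA$ and $\aB$ the infimum of the half-width over all estimators in the two models.

For the scaling laws only, we assume that the widths are drawn independently with
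\begin{equation}\label{eq:pop}
P(\Delta\le s)=(s/D)^3\,[1+o(1)]\qquad(s\to0)
\end{equation}
for some scale $D$. This is the universal distribution of loud events \cite{Schutz,Chen}, which also underlies the golden-event scaling $\Dmin\sim DN^{-1/3}$ of Ref.~\cite{Begnoni}. Nothing is assumed about distant sources. Note that \eqref{eq:pop} implies $\E\Delta^{-2}<\infty$.

The origin of \eqref{eq:pop} also motivates model B. Let $d$ be the distance and $\vartheta$ the remaining source properties. Then $\Delta=d\,g(\vartheta)$ for some function $g$, whereas $d$ cancels from a bias intrinsic to the source, such as that of eccentricity. For a homogeneous, non-evolving population, the number of sources is proportional to
\begin{equation}
d^2\,\dd d\;p(\vartheta)\,\dd\vartheta=\Delta^2\,\dd\Delta\;g(\vartheta)^{-3}p(\vartheta)\,\dd\vartheta .
\end{equation}
In a sample selected by width, $b(\vartheta)$ is therefore independent of $\Delta$. Cosmological evolution and other selection cuts can spoil this independence, in which case model A applies.

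\subsection{Optimal combination under arbitrary corruption}\label{sec:clip}

Choose a trial half-width $a>\beta$ and define
\begin{equation}
\theta_k=\frac{a-\beta}{\Delta_k},\qquad \theta_\eps=\Phi^{-1}\!\left(\frac1{2(1-\eps)}\right)\ge\eps .
\end{equation}
Events with $\theta_k\le\theta_\eps$ are discarded, by setting $c_k=0$. For the others, $c_k>0$ is the unique solution of
\begin{equation}\label{eq:c}
e^{-2\theta_kc_k}\,\Phi(\theta_k-c_k)-\Phi(-\theta_k-c_k)=\frac{\eps}{1-\eps},
\end{equation}
with $c_k=\infty$ if $\eps=0$. The estimator $T_{\rm A}$ is the zero of the nonincreasing function
\begin{equation}\label{eq:S}
S(t)=\sum_k\frac1{\Delta_k}\,\psi_{c_k}\!\left(\frac{y_k-t}{\Delta_k}\right).
\end{equation}
If $S$ vanishes on an interval, one of its endpoints is chosen by a fair coin.

The worst case for a retained event is described by the two densities
\begin{equation}\label{eq:q}
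q_k^\pm(u)=(1-\eps)\max\left\{\phi(u\mp\theta_k),\;e^{-2\theta_kc_k}\phi(u\pm\theta_k)\right\},
\end{equation}
which are normalized by \eqref{eq:c}. For a discarded event, both are replaced by $\max\{\phi(u-\theta_k),\phi(u+\theta_k)\}/[2\Phi(\theta_k)]$. Let
\begin{equation}\label{eq:R}
R(a)=\frac12\int\dd^Nu\,\min\Big\{\prod_kq_k^+(u_k),\;\prod_kq_k^-(u_k)\Big\}.
\end{equation}
App.~\ref{app:opt} shows that both probabilities in \eqref{eq:cover} are at most $R(a)$ for $T_{\rm A}$. It also shows that no estimator can keep both below $R(a)$ at a smaller half-width. Hence, \emph{for every catalog},
\begin{equation}\label{eq:aA}
\aA=\min\{a:\;R(a)\le0.05\},
\end{equation}
\emph{and $T_{\rm A}$ attains this value whenever it is finite.} The construction needs only the pairs $(y_k,\Delta_k)$.

The function $R$ depends on $a$ only through $a-\beta$. Thus $\beta$ adds to the optimal bound exactly, and we quote results for $\aA-\beta$.

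\subsection{Self-calibration of distance-independent biases}\label{sec:self}

In model B, a bias hidden in the noise of a quiet event has the same distribution as one that stands out in a loud event. We can therefore use the loud events to measure, and subtract, the bias left in the quiet ones.

Choose a scale $s\ge\Dmin$ and a preliminary estimate $t$, obtained from other events. Set $s_j=2^js$ for $j\ge0$, and $\tau=1+\sqrt{2\ln(1/\eps)}$. For an event with $\Delta_k\le s_j$, define
\begin{equation}
\Psi_{jk}=\int\dd u\,\phi(u)\,\psi_{\tau s_j}\!\Big(y_k-t+u\sqrt{s_j^2-\Delta_k^2}\Big).
\end{equation}
This is the average clipped residual of the event after its noise is raised to $s_j$. Its expectation,
\begin{equation}
M_j=\E\,\psi_{\tau s_j}(\delta-t+b+s_jZ),
\end{equation}
is the same for all such events.

Let $j(k)$ be the smallest $j$ with $\Delta_k\le s_j$. Let $n_j$ be the number of events with $\Delta_k\le s_j$, and let $W_j$ be the sum of $w_k$ over the other events. Our estimator is
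\begin{equation}\label{eq:TB}
T_{\rm B}=t+\sum_kw_k\Psi_{j(k)k}+\sum_{j\ge0}\frac{W_j}{n_j}\sum_{k:\,\Delta_k\le s_j}\left(\Psi_{jk}-\Psi_{j+1,k}\right).
\end{equation}
The sum over $j$ is finite, and the expectation telescopes:
\begin{equation}\label{eq:tele}
\E T_{\rm B}=t+\sum_kw_k\Big[M_{j(k)}+\sum_{j<j(k)}(M_j-M_{j+1})\Big]=t+M_0 .
\end{equation}
Every event keeps its ideal weight, yet the remaining bias is that of the most precise events.

Let $T_0=\delta+\sum_kw_k\Delta_kZ_k$ be the estimate that the same noise would have given without any systematics. App.~\ref{app:self} shows that, \emph{for every catalog, every bias law in model B and every $t$ with $|t-\delta|+\beta\le s$,}
\begin{equation}\label{eq:oracle}
\sqrt{\E(T_{\rm B}-T_0)^2}\le\beta+(\tau+3)\bigg[\eps s+\sqrt\eps\,\bigg(2\Dc+\frac{s\Dc}{\Dmin}+3\sum_{j\ge0}\frac{W_js_j}{\sqrt{n_j}}\bigg)\bigg].
\end{equation}

\section{Validation of the setup against the standard analysis}\label{sec:valid}

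For $\eps=\beta=0$ no event is clipped, $T_{\rm A}=\bar y$ and $R(a)=\Phi(-a/\Dc)$. Eq.~\eqref{eq:aA} then gives $\aA=a_0$, and we recover the combined precision of Refs.~\cite{Begnoni,Noureen}. It also follows that no combination of the same measurements has a smaller half-width, so that in general
\begin{equation}\label{eq:order}
a_0\le\aB\le\aA .
\end{equation}

Now suppose that GR holds, and that each event carries the bias $b>0$ with a fixed probability $\eps$. By the law of large numbers $\bar y\to\eps b$, while $a_0\to0$. The standard interval therefore excludes GR with probability tending to one. The Gaussian population model is misled too, since its likelihood at $(\mu,\sigma)=(\eps b,0)$ exceeds that at the GR point by a factor $\exp\{[1+o(1)]\eps^2b^2/2\Dc^2\}$.

Clipping all events at a fixed number $c$ of standard deviations does not remove the problem. At the true value, each term of \eqref{eq:S} then has mean $\eps\,\E[\Delta^{-1}\psi_c(Z+b/\Delta)]>0$, and the estimate converges to a wrong value. The levels \eqref{eq:c} avoid this because they depend on the width of the event and change as the catalog grows.

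\section{Forecast for Einstein Telescope: Bounds on the deviations}\label{sec:bounds}

We begin with a guarantee for finite catalogs that needs no population model. It uses only $N$ and the gain $G=\Dmin/\Dc$ of the catalog over its best event.

Define $\gamma(\theta)=2(1-\eps)\Phi(\theta)-1$, which is concave for $\theta\ge0$ and vanishes at $\theta_\eps$. For a retained event, $q_k^\pm$ gives probability $[1\pm\gamma(\theta_k)]/2$ to $u>0$. The Cauchy--Schwarz inequality on each half-line then gives $\int(q_k^+q_k^-)^{1/2}\le[1-\gamma(\theta_k)^2]^{1/2}$. Bounding the minimum in \eqref{eq:R} by the geometric mean, we find that $R(a)\le0.05$ whenever
\begin{equation}\label{eq:suff}
\sum_kf(\theta_k)\ge2\ln10,\qquad f(\theta)=-\ln\left[1-\gamma(\theta)_+^2\right]\ge\gamma(\theta)_+^2 .
\end{equation}

Fix any $\theta_*>\theta_\eps$, and set $\lambda=\gamma(\theta_*)/(\theta_*-\theta_\eps)$ and $n_*=\lceil2\ln10/f(\theta_*)\rceil$. With $A=(a-\beta)/\Dc$, we have $\sum_k\theta_k^2=A^2$ and $\theta_k\le A/G$. Let $n$ be the number of events with $\theta_k>\theta_*$. If $n\ge n_*$, then \eqref{eq:suff} holds. Otherwise, the remaining events satisfy $\sum\theta_k^2\ge A^2(1-n/G^2)$, and concavity gives $\gamma(\theta_k)_+\ge\lambda(\theta_k-\theta_\eps)_+$ for each of them. By the triangle inequality,
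\begin{equation}
\sum_kf(\theta_k)\ge nf(\theta_*)+\lambda^2\left(A\sqrt{1-n/G^2}-\theta_\eps\sqrt N\right)_+^2 .
\end{equation}
Therefore, \emph{for every catalog with $G^2\ge n_*$,}
\begin{equation}\label{eq:cert}
\frac{\aA-\beta}{a_0}\le\max_{n=0,\dots,n_*-1}\;
\frac{\theta_\eps\sqrt N+\lambda^{-1}\sqrt{2\ln10-nf(\theta_*)}}{\zeta\sqrt{1-n/G^2}} .
\end{equation}

\begin{table}[t]
\centering
\begin{tabular}{ccccccc}
\hline
$\eps$&$\theta_\eps$&$\theta_*$&$f(\theta_*)$&$\lambda$&maximizing $n$&$(\aA-\beta)/a_0$\\
\hline
$1\%$&0.01266&1.1&0.7053&0.6542&0&$\le2.8$\\
$5\%$&0.06601&2.0&1.3245&0.4430&0&$\le7.0$\\
$10\%$&0.13971&2.5&0.9735&0.3342&4&$\le13.5$\\
\hline
\end{tabular}
\caption{Upper limits \eqref{eq:cert} on the cost of arbitrary corruption. They hold for every catalog with $N\le10^4$ and $G\ge3$, at any PN order and for any detector configuration.}
\label{tab:cost}
\end{table}

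For $10^4$ ET events, Ref.~\cite{Begnoni} finds that the combined bound is typically $3$--$5$ times tighter than the best single-event bound. Table~\ref{tab:cost} evaluates \eqref{eq:cert} at the lower end of this range. If $\beta$ is negligible, corrupting $1\%$ of the events costs less than half an order of magnitude in half-width, and corrupting $5\%$ costs less than one. Most of the four orders of magnitude forecast for the dipole term thus survives, however large the errors of those events are.

We next let the catalog grow, assuming \eqref{eq:pop} and allowing $\eps$ to depend on $N$. Limits are taken in probability over the widths, and $U\asymp V$ means that $U/V$ and $V/U$ are bounded in probability. App.~\ref{app:scale} proves that
\begin{equation}\label{eq:lawA}
\aA-\beta=[1+o(1)]\times
\begin{cases}
a_0,&\eps\sqrt N\to0,\\[2pt]
C\,D\,(\eps/N)^{1/3},&\eps\sqrt N\to\infty,\ \eps\to0,
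\end{cases}
\end{equation}
where
\begin{equation}\label{eq:C}
C=\left[(1+\sqrt2)\sqrt{\pi/8}\;\zeta^2\right]^{1/3}\simeq1.60 .
\end{equation}
The crossover at finite $\eps\sqrt N$ is given by \eqref{eq:cross}.

The case of fixed $\eps\in(0,1/2)$ is simpler. Let $\Delta_{(n)}$ be the $n$-th smallest width. Then
\begin{equation}
\theta_\eps\Dmin\le\aA-\beta\le\theta_*\Delta_{(n_*)} .
\end{equation}
The first inequality holds because $R=1/2$ when all events are discarded, and the second follows from \eqref{eq:suff}. Thus $\aA-\beta\asymp N^{-1/3}$, and \emph{a corrupted minority sets no floor on the bound}.

Eq.~\eqref{eq:lawA} connects the two scalings reported in Ref.~\cite{Begnoni}. The bound falls as $N^{-1/2}$ until $N\sim\eps^{-2}$. It then follows the golden-event slope, while staying tighter than the golden-event bound by a factor of order $\eps^{1/3}$. If the cubic law \eqref{eq:pop} is exact up to $s=D$, the second line of \eqref{eq:lawA} equals $1.68\,(\eps\sqrt N)^{1/3}a_0$. For $N=10^4$ and $\eps=5\%$ this is $2.9\,a_0$. Unlike the entries of Table~\ref{tab:cost}, this number is only a leading-order estimate.

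Self-calibration improves the scaling further. App.~\ref{app:self} proves that, \emph{for $\beta=0$ and any sequence $\eps\to0$,}
\begin{equation}\label{eq:lawB}
\aB\asymp D\left[N^{-1/2}+\left(\frac{\eps^2}{N}\right)^{1/3}\sqrt{\ln\frac1\eps}\,\right].
\end{equation}
\emph{Moreover,}
\begin{equation}\label{eq:thresh}
\frac{\aB}{a_0}\to1\quad\text{if}\quad\frac{\eps N}{(N/\ln N)^{3/4}}\to0,\qquad\quad
\frac{\aB}{a_0}\to\infty\quad\text{if}\quad\frac{\eps N}{(N/\ln N)^{3/4}}\to\infty .
\end{equation}
The upper bounds are attained by $T_{\rm B}$. The ideal forecast, including its constant, is thus compatible with almost $N^{3/4}$ biased events, compared with $N^{1/2}$ in model A. No model of the biases and no limit on their size is needed. The lower bound is reached already when a fraction $\eps$ of the binaries shares a single bias.

\section{Forecast for Einstein Telescope: Detections needed to exclude General Relativity}\label{sec:falsify}

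We now suppose that GR is violated. As in Ref.~\cite{Begnoni}, each event has its own deviation, drawn from a Gaussian of mean $\mu$ and standard deviation $\sigma$. The catalog is corrupted as in model A, with $\beta=0$.

Let $N_{\rm det}$ be the smallest $N$ for which some test has false-alarm probability at most $10\%$ and detection probability at least $90\%$. Both requirements must hold for every allowed corruption, and the probabilities include the draw of the widths. App.~\ref{app:det} proves that, \emph{for small $|\mu|/D$ and $\sigma/D$, and uniformly in $\eps\le1/4$,}
\begin{equation}\label{eq:Ndet}
N_{\rm det}\asymp\min\left\{\frac{D^2}{\mu^2}+\eps\,\frac{D^3}{|\mu|^3},\;\frac{D^3}{\sigma^3}\right\}.
\end{equation}
A single test that does not know $(\mu,\sigma)$ attains this order, and knowing them cannot improve it.

Corruption therefore changes the number of detections needed to reveal a scatter $\sigma$ by at most a constant factor. The same is true of a common deviation larger than about $\eps D$. For $\sigma=0$ and $|\mu|/D\ll\eps\ll1$ we can also give an explicit count. Rejecting GR when $|T_{\rm A}|>\aA$ has false-alarm probability at most $10\%$, and it succeeds with probability at least $95\%$ once $|\mu|>2\aA$. By \eqref{eq:lawA}, to leading order it suffices to have
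\begin{equation}
N\simeq8C^3\,\eps\,(D/|\mu|)^3\simeq33\,\eps\,(D/|\mu|)^3 .
\end{equation}

\section{Discussion and Conclusion}\label{sec:concl}

We have extended the ET forecast for PN tests of GR to catalogs with mismodeled events, where the standard combination can falsely exclude GR. The optimal valid bound keeps improving with $N$, and its cost for an ET-like catalog is limited by Table~\ref{tab:cost}. When the biases are independent of the widths, the cost vanishes asymptotically below the threshold \eqref{eq:thresh}. The only floor is the tolerance $\beta$, which has to be met by a majority of the events at each precision, but not by all of them.

The analysis has several limitations. We have not simulated a catalog, and our statements about ET rest on the size and gain reported in Ref.~\cite{Begnoni}. Evaluating \eqref{eq:aA} on simulated widths would replace the upper limits of Table~\ref{tab:cost} by exact values. We keep the Fisher approximation for the well-modeled events, and we assume that events are corrupted independently. Errors shared by most events, from waveform or detector calibration for instance, enter through $\beta$ and are not removed. Model B is an idealization for sources at high redshift, and we have not optimized the constants in \eqref{eq:oracle}, so its practical advantage at $N=10^4$ remains to be quantified.

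The method also needs an upper limit on $\eps$ that holds for the loudest events too. Adapting to an unknown $\eps$ is costly even for equal widths \cite{Wang}, so we suggest quoting the bound as a function of $\eps$. By \eqref{eq:lawA}, overestimating a small $\eps$ eightfold only doubles the bound in the cube-root regime.

The derivations use no property of the PN phase beyond \eqref{eq:y} and \eqref{eq:pop}. They apply equally to other parameters shared by a catalog, such as deviations in the ringdown spectrum, whenever these two relations hold.

\appendix

\section{Optimality of the clipped estimator}\label{app:opt}

We follow the argument of Refs.~\cite{Huber65,Huber68}, allowing for unequal widths and for $\beta$. The left side of \eqref{eq:c} is
\begin{equation}\label{eq:g}
I(c,\theta)=\int_c^\infty\dd u\,\left[e^{2\theta(u-c)}-1\right]\phi(u+\theta).
\end{equation}
It decreases strictly in $c$, from $2\Phi(\theta)-1$ to $0$. A positive solution therefore exists exactly when $\theta>\theta_\eps$, and it is unique.

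Let $Q^\pm$ be the product laws with densities $\prod_kq_k^\pm$. Their log-likelihood ratio is
\begin{equation}\label{eq:L}
L=\sum_kL_k,\qquad L_k=2\theta_k\psi_{c_k}(u_k).
\end{equation}
The reflection $u\to-u$ exchanges $Q^+$ and $Q^-$, so $R(a)=Q^-(L>0)+\frac12Q^-(L=0)$.

\paragraph{Coverage.} Put $u_k=(y_k-\delta-a)/\Delta_k$, so that $S(\delta+a)=L/[2(a-\beta)]$. Since $S$ is nonincreasing,
\begin{equation}
P(T_{\rm A}>\delta+a)\le\tfrac12P(L>0)+\tfrac12P(L\ge0).
\end{equation}
For a retained event and any $u\le c_k$, model A gives
\begin{equation}
P(u_k\le u)\ge(1-\eps)\Phi(u+\theta_k)=Q^-(u_k\le u).
\end{equation}
Each $L_k$ is thus stochastically largest under $Q^-$, and by independence so is $L$. Hence $P(T_{\rm A}>\delta+a)\le R(a)$. The other side follows by reflection.

\paragraph{Lower bound.} For retained and discarded events alike, $q_k^\pm(u)\ge(1-\eps)\phi(u\mp\theta_k)$. With $y_k=\Delta_ku_k$, the law $Q^\pm$ is therefore allowed for $\delta=\pm a$ and $b_k=\mp\beta$. For any estimator $T$ and any $a'<a$,
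\begin{equation}
Q^-(T>-a+a')+Q^+(T<a-a')\ge Q^-(T\ge0)+Q^+(T<0)\ge2R(a).
\end{equation}
If $R(a)>0.05$, no half-width below $a$ is possible. The densities depend continuously on $a$, so $R$ is continuous, and \eqref{eq:aA} follows.

\section{Scaling of the bound under arbitrary corruption}\label{app:scale}

Set $\beta=0$. In this appendix and the following ones, $K$ denotes constants that depend only on the law of the widths. Define $\kappa=\eps/(1-\eps)$ and
\begin{equation}
m(c)=2\E(Z-c)_+,\qquad \bar c(u)=[m^{-1}(u)]_+,\qquad v(c)=\E\psi_c(Z)^2 .
\end{equation}
For $c\ge0$ we have $m(c)\le e^{-c^2/2}$ and $0\le v'(c)=4c\,\Phi(-c)\le1$.

Suppose first that $\eps\to0$ with $\eps\sqrt N$ bounded away from zero, and take $a$ of order $D(\eps/N)^{1/3}$. By \eqref{eq:pop},
\begin{equation}\label{eq:tail}
NP(\theta_k>u)=O(\eps)\,u^{-3}
\end{equation}
uniformly in $u>0$. In particular, $\max_k\theta_k$ is $O(\eps^{1/3})$ in probability.

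\paragraph{Clipping levels.} Applying $x\le e^x-1\le xe^x$ to \eqref{eq:g} gives
$\theta\,m(c+\theta)\le I(c,\theta)\le\theta\,m(c-\theta)$. Retained events have $I(c_k,\theta_k)=\kappa$, and discarded ones have $I(0,\theta_k)\le\kappa$. In both cases
\begin{equation}\label{eq:capprox}
|c_k-\bar c(\kappa/\theta_k)|\le\theta_k .
\end{equation}
For $\theta_k\le1$ this implies $c_k\le1+\sqrt{2\ln(1/\eps)}$. Hence $\max_k\theta_kc_k$ and $\eps\max_kc_k^2$ tend to zero.

\paragraph{Gaussian limit.} Under $Q^-$,
\begin{equation}
\E L_k^2=4\theta_k^2\left[(1-\eps)e^{-\theta_k^2/2}\,\E\{\psi_{c_k}(Z)^2\cosh\theta_kZ\}+\eps c_k^2\right]=4\theta_k^2\,v(c_k)[1+o(1)].
\end{equation}
The error is uniform in $k$, because $\psi_c(Z)^2\le\min(c^2,1)(1+Z^2)$ and $v(c)\ge\min(c^2,1)P(|Z|>1)$. The $L_k$ are uniformly small and satisfy $\E e^{L_k}=1$, so $\E L_k=-\frac12\E L_k^2\,[1+o(1)]$.

Thus $L$ has asymptotic mean $-2V$ and variance $4V$, where $V=\sum_k\theta_k^2v(c_k)$. If $V$ has a positive limit $V_\infty$, the Lindeberg theorem gives $R(a)\to\Phi(-\sqrt{V_\infty})$. The optimal half-width is then fixed by $V_\infty=\zeta^2$.

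\paragraph{Average over the widths.} By \eqref{eq:capprox}, replacing $c_k$ with $\bar c(\kappa/\theta_k)$ changes the $k$-th term of $V$ by at most $\theta_k^3$. There is no change if $\theta_k\le\eps$, since both levels then vanish. By \eqref{eq:tail}, the expected sum of $\theta_k^3$ over $\eps<\theta_k\le1$ is $O(\eps\ln\eps^{-1})$.

Events with $\theta_k>1$ occur with probability $O(\eps)$ and contribute $O(\eps)$ to the mean of $V$. The variance of the remaining sum is at most $N\E[\theta^4;\theta\le1]=O(\eps)$. Therefore, in probability,
\begin{equation}\label{eq:V}
V=Na^2\,\E\left[\Delta^{-2}\,v\big(\bar c(\kappa\Delta/a)\big)\right]+o(1).
\end{equation}

If $\eps\sqrt N\to r\in(0,\infty)$, dominated convergence gives $\sqrt N\aA\to A_r$, where
\begin{equation}\label{eq:cross}
A_r^2\;\E\left[\Delta^{-2}\,v\big(\bar c(r\Delta/A_r)\big)\right]=\zeta^2 .
\end{equation}
The left side increases continuously and strictly from $0$ to $\infty$ with $A_r$, so the solution is unique. As $r\to0$ it tends to $\zeta(\E\Delta^{-2})^{-1/2}$, which is the limit of $\sqrt Na_0$. Since $\aA$ is nondecreasing in $\eps$, this proves the first line of \eqref{eq:lawA}.

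If $\eps\sqrt N\to\infty$, then $a/\kappa\to0$. Eq.~\eqref{eq:pop} gives $\E[\Delta^{-2};\Delta<s]=3sD^{-3}[1+o(1)]$ as $s\to0$. The main term of \eqref{eq:V} becomes
\begin{equation}
Na^2\int_0^\infty\dd c\;v'(c)\,\E\left[\Delta^{-2};\,\Delta<\frac{a\,m(c)}{\kappa}\right]=\frac{3JNa^3}{\eps D^3}[1+o(1)],\qquad J=\int_0^\infty v'm\,\dd c .
\end{equation}
Here $m(c)=2[\phi(c)-c\,\Phi(-c)]$, and integration by parts gives
\begin{equation}
\int_0^\infty\! c\,\phi(c)\Phi(-c)\,\dd c=\frac1{2\sqrt{2\pi}}-\frac1{4\sqrt\pi},\qquad
\int_0^\infty\! c^2\Phi(-c)^2\,\dd c=\frac2{3\sqrt{2\pi}}-\frac5{12\sqrt\pi}.
\end{equation}
The integral $J$ is eight times their difference, so $3J=4(\sqrt2-1)/\sqrt{2\pi}$. Setting $V_\infty=\zeta^2$ gives the second line of \eqref{eq:lawA}, with $C^3=\zeta^2/3J$ as in \eqref{eq:C}.

\section{Accuracy and optimality of self-calibration}\label{app:self}

\paragraph{Finite catalogs.} Call an event clean if $|b_k|\le\beta$. Let $b_k'=b_k$ for clean events and $b_k'=0$ otherwise, and define
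\begin{equation}
e_{jk}=\Psi_{jk}-(\delta-t+b_k'+\Delta_kZ_k),\qquad \Delta_k\le s_j .
\end{equation}
By hypothesis, $|\delta-t+b_k'|\le s$. For a clean event, $e_{jk}$ is a conditional average of the clipping error, whose magnitude is at most $s_j(|Z|-\tau+1)_+$. For $x\ge0$, the first two moments of $(|Z|-x)_+$ are at most $e^{-x^2/2}$, and this equals $\eps$ at $x=\tau-1$. Jensen's inequality then gives $\E|e_{jk}|\le\eps s_j$ and $\E e_{jk}^2\le\eps s_j^2$ for a clean event.

Any other event has $|\Psi_{jk}|\le\tau s_j$. Its $e_{jk}$ has mean at most $(\tau+1)s_j$ in magnitude, and root mean square at most $(\tau+2)s_j$. Combining the two cases,
\begin{equation}\label{eq:ebounds}
|\E e_{0k}|\le\eps(\tau+2)s,\qquad \sqrt{\E e_{jk}^2}\le\sqrt\eps\,(\tau+3)s_j .
\end{equation}

From \eqref{eq:TB},
\begin{equation}
T_{\rm B}-T_0=\sum_kw_kb_k'+\sum_kw_ke_{j(k)k}+\sum_j\frac{W_j}{n_j}\sum_{k:\,\Delta_k\le s_j}(e_{jk}-e_{j+1,k}).
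\end{equation}
The first sum is at most $\beta$ in magnitude. The mean of the rest telescopes, as in \eqref{eq:tele}, to $\E e_{0k}$.

We have $s_{j(k)}\le\max(s,2\Delta_k)$ and $\sum_kw_k^2\le\Dc^2/\Dmin^2$. By independence, the second sum therefore has standard deviation at most $\sqrt\eps(\tau+3)(2\Dc+s\Dc/\Dmin)$. The $j$-th term of the third sum has standard deviation at most $3\sqrt\eps(\tau+3)W_js_j/\sqrt{n_j}$. Minkowski's inequality gives \eqref{eq:oracle}, with no need for independence between levels.

\paragraph{Large catalogs.} Set $\beta=0$ and use units with $D=1$. We may assume $\eps\ge N^{-1/2}$, because raising $\eps$ to this value does not change the claimed upper bounds. Take $s=(\eps N)^{-1/3}$.

Set aside the first $\lceil\sqrt\eps N\rceil$ events, and let $t$ be the peak $y_k$ of the narrowest among them. Its width is of order $\eps^{1/6}s$, and it is clean with probability at least $1-\eps$. Hence $|t-\delta|\le s$ with probability tending to one. We apply \eqref{eq:TB} to the remaining events, whose combined width differs from that of the full catalog by a factor $1+o(1)$.

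By \eqref{eq:pop}, $\E n_j\ge N\min(s_j^3,1)/K$. Chebyshev's inequality, summed over the levels with $s_j\le1$, shows that all of them have $n_j\ge\frac12\E n_j$, except with probability $O(1/Ns^3)=O(\eps)$. The higher levels then have $n_j\ge N/K$ by monotonicity. Since $W_j\le\min(1,N\Dc^2/s_j^2)$, we obtain
\begin{equation}
\sum_j\frac{W_js_j}{\sqrt{n_j}}\le K\sum_{s_j\le1}(Ns_j)^{-1/2}+K\sum_{s_j>1}\frac{N^{-1/2}}{s_j}\le K(Ns)^{-1/2}
\end{equation}
with probability tending to one. Also, $s/\Dmin$ is of order $\eps^{-1/3}$. The right side of \eqref{eq:oracle} is therefore, in probability,
\begin{equation}\label{eq:rho}
\rho=O\big(\tau\eps^{2/3}N^{-1/3}\big)+O\big(\tau\eps^{1/6}N^{-1/2}\big),
\end{equation}
and the second term is $o(N^{-1/2})$.

The error $T_0-\delta$ is Gaussian with width $\Dc$. By Chebyshev's inequality, for any $\zeta'>\zeta$ the estimator $T_{\rm B}$ eventually has half-width at most $\zeta'\Dc+K'\rho$, where $K'$ depends only on $\zeta'$. Together with \eqref{eq:order}, this proves the upper bound in \eqref{eq:lawB} and the first statement in \eqref{eq:thresh}.

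\paragraph{Lower bound.} We use the Hellinger distance, $H^2=\int(\sqrt p-\sqrt{p'})^2$. The total variation distance satisfies $H^2/2\le{\rm TV}\le H$. Furthermore, $H^2$ is at most the $\chi^2$ divergence and is subadditive over independent events \cite[Sec.~2.4]{Tsybakov}.

Compare two cases allowed by model B. In the first, $\delta=0$ and each event has the bias $\ell$ with probability $\eps$. In the second, $\delta=\eps\ell$ and there are no biases. For one event put $\xi=\ell^2/\Delta^2$, and let $U,U'$ be independent Bernoulli$(\eps)$ variables minus their mean. Since $|\E U^n|\le\eps$ for $n\ge2$,
\begin{equation}
H^2\le\chi^2=\E e^{\xi UU'}-1=\sum_{n\ge2}\frac{(\E U^n)^2\xi^n}{n!}\le\tfrac12\eps^2\xi^2e^\xi .
\end{equation}
The triangle inequality through the centered Gaussian also gives $H^2\le4\eps+\eps^2\xi/2$.

We use the first bound for $\xi\le\Lambda\equiv\frac12\ln(1/\eps)$ and the second for $\xi>\Lambda$. By \eqref{eq:pop}, $P(\xi>u)\le K\ell^3u^{-3/2}$, so the average over the width is
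\begin{equation}
\E H^2\le K\ell^3\left(\eps^{3/2}\Lambda^{1/2}+\eps\Lambda^{-3/2}+\eps^2\Lambda^{-1/2}\right)\le K\eps\ell^3\Lambda^{-3/2}.
\end{equation}
Choose $\ell=\eta\sqrt\Lambda\,(\eps N)^{-1/3}$ with $\eta>0$. By Markov's inequality, $\sum_kH_k^2\le1/2$ for all catalogs outside a set of probability $K\eta^3$. For these catalogs ${\rm TV}<0.9$.

An estimator of half-width below $\eps\ell/2$ would distinguish the two cases with both errors at most $5\%$, which requires ${\rm TV}\ge0.9$. Hence $\aB\ge\eps\ell/2$. Since $\eta$ is arbitrary and $\aB\ge a_0$, this completes the proofs of \eqref{eq:lawB} and \eqref{eq:thresh}.

\section{Number of detections}\label{app:det}

Set $D=1$ and $\mathcal I=\sigma^3+|\mu|^3/(|\mu|+\eps)$, with the last term equal to zero for $\mu=0$. Eq.~\eqref{eq:Ndet} states that $N_{\rm det}\asymp1/\mathcal I$.

\paragraph{Necessity.} Adding the scatter $\sigma$ to a Gaussian of width $\Delta$ changes it by $H^2\le K\min(1,\sigma^4/\Delta^4)$. By \eqref{eq:pop}, the average of this quantity is at most $K\sigma^3$.

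If $|\mu|/2\Delta\le\theta_\eps$, the Gaussians of width $\Delta$ centered at $0$ and at $\mu$ can be corrupted into the same law, as for the discarded events of Sec.~\ref{sec:clip}. We use these two corruptions under GR and under the alternative. By the convexity of $H^2$, only the contribution of the scatter remains.

We leave the other events uncorrupted. Their shift adds at most
\begin{equation}
K\mu^2\,\E\left[\Delta^{-2};\,\Delta<|\mu|/2\theta_\eps\right]\le K\mu^2\min(1,|\mu|/\eps)
\end{equation}
to the average of $H^2$. The two catalogs thus have ${\rm TV}^2\le KN\mathcal I$. The required test needs ${\rm TV}\ge0.8$, so $N_{\rm det}\ge1/(K\mathcal I)$.

\paragraph{Sufficiency.} Let $N\ge3200$ and $n=\lfloor\min(N/2,100/\eps^2)\rfloor$, so that $n\ge1600$. We reject GR if either of the following holds:
\begin{enumerate}
\item[(i)] at least $25$ of the $50$ narrowest events have $|y_k|>3\Delta_k$;
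\item[(ii)] the mean of ${\rm sign}(y_k)$ over the $n$ narrowest events exceeds $\eps+3/\sqrt n$ in magnitude.
\end{enumerate}
Under GR, an event counts toward (i) with probability at most $0.253$, and each sign has mean at most $\eps$ in magnitude. Hoeffding's inequality limits the total false-alarm probability to $e^{-6}+2e^{-9/2}<0.1$.

By \eqref{eq:pop}, with probability at least $0.98$ both $\Delta_{(50)}\le K_1N^{-1/3}$ and $\Delta_{(n)}\le K_1(n/N)^{1/3}$, for a suitable constant $K_1$. We restrict to such catalogs.

If $\sigma\ge50K_1N^{-1/3}$, each of the $50$ events counts toward (i) with probability at least $\frac34[1-6/(50\sqrt{2\pi})]>0.71$. Condition (i) then fails with probability below $0.02$.

Otherwise, each of the $n$ events has $(\Delta_k^2+\sigma^2)^{1/2}\le K(n/N)^{1/3}$. Its mean sign, in the direction of $\mu$, is at least $\frac34[2\Phi(u)-1]-\eps$, where $u=|\mu|(N/n)^{1/3}/K$. Condition (ii) then fails with probability at most $e^{-9/2}$, provided that
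\begin{equation}
\tfrac34[2\Phi(u)-1]\ge2\eps+6/\sqrt n .
\end{equation}
The right side is at most $\min(0.65,26/\sqrt n)$, so $u\ge K/\sqrt n$ is enough. This amounts to $|\mu|\ge K\max\{N^{-1/2},(\eps/N)^{1/3}\}$.

When $N\mathcal I$ exceeds a sufficiently large constant, either this condition or the condition on $\sigma$ holds. The detection probability is then above $90\%$.

\begin{thebibliography}{99}
\bibitem{GWTC3} LIGO Scientific, Virgo and KAGRA collaborations, \emph{Tests of General Relativity with GWTC-3}, arXiv:2112.06861.
\bibitem{GWTC5} LIGO Scientific, Virgo and KAGRA collaborations, \emph{GWTC-5.0: Tests of General Relativity}, arXiv:2607.19293.
\bibitem{TIGER} M.~Agathos et al., \emph{TIGER: A data analysis pipeline for testing the strong-field dynamics of general relativity with gravitational wave signals from coalescing compact binaries}, Phys. Rev. D \textbf{89} (2014) 082001.
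\bibitem{Isi} M.~Isi, K.~Chatziioannou and W.M.~Farr, \emph{Hierarchical test of general relativity with gravitational waves}, Phys. Rev. Lett. \textbf{123} (2019) 121101.
\bibitem{Begnoni} A.~Begnoni, W.~Del Pozzo, M.~Pegorin, J.~Pomper and A.~Ricciardone, \emph{Tests of General Relativity with Einstein Telescope}, arXiv:2511.07520.
\bibitem{Noureen} T.~Noureen, L.~Reali, F.~Iacovelli and E.~Berti, \emph{The impact of detector design on inspiral tests of general relativity with Cosmic Explorer and Einstein Telescope}, arXiv:2612.15317.
\bibitem{Gupta} A.~Gupta et al., \emph{Possible causes of false general relativity violations in gravitational wave observations}, arXiv:2405.02197.
\bibitem{Moore} C.J.~Moore, E.~Finch, R.~Buscicchio and D.~Gerosa, \emph{Testing general relativity with gravitational-wave catalogs: the insidious nature of waveform systematics}, iScience \textbf{24} (2021) 102577.
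\bibitem{Hu} Q.~Hu and J.~Veitch, \emph{Accumulating errors in tests of general relativity with gravitational waves: overlapping signals and inaccurate waveforms}, arXiv:2210.04769.
\bibitem{Saini} P.~Saini, S.A.~Bhat, M.~Favata and K.G.~Arun, \emph{Eccentricity-induced systematic error on parametrized tests of general relativity: hierarchical Bayesian inference applied to a binary black hole population}, Phys. Rev. D \textbf{109} (2024) 084056.
\bibitem{Payne} E.~Payne, M.~Isi, K.~Chatziioannou, L.~Lehner, Y.~Chen and W.M.~Farr, \emph{The curvature dependence of gravitational-wave tests of General Relativity}, arXiv:2407.07043.
\bibitem{Passenger} L.~Passenger, N.~Guttman, P.D.~Lasky and E.~Thrane, \emph{How general relativity stacks up: Testing gravity by coherently combining gravitational-wave observations}, arXiv:2610.29247.
\bibitem{Chandra} K.~Chandra and J.~Calder\'on Bustillo, \emph{Testing General Relativity with GWTC-4.0 through mixture models}, arXiv:2607.07070.
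\bibitem{Huber65} P.J.~Huber, \emph{A robust version of the probability ratio test}, Ann. Math. Statist. \textbf{36} (1965) 1753.
\bibitem{Huber68} P.J.~Huber, \emph{Robust confidence limits}, Z. Wahrsch. Verw. Gebiete \textbf{10} (1968) 269.
\bibitem{Rieder89} H.~Rieder, \emph{A finite-sample minimax regression estimator}, Statistics \textbf{20} (1989) 211.
\bibitem{Rieder94} H.~Rieder, \emph{Robust Asymptotic Statistics}, Springer (1994).
\bibitem{Kotekal} S.~Kotekal and C.~Gao, \emph{Optimal estimation of the null distribution in large-scale inference}, arXiv:2401.06350.
\bibitem{Giles} M.B.~Giles, \emph{Multilevel Monte Carlo path simulation}, Oper. Res. \textbf{56} (2008) 607.
\bibitem{CV} C.~Cutler and M.~Vallisneri, \emph{LISA detections of massive black hole inspirals: parameter extraction errors due to inaccurate template waveforms}, Phys. Rev. D \textbf{76} (2007) 104018.
\bibitem{Schutz} B.F.~Schutz, \emph{Networks of gravitational wave detectors and three figures of merit}, Class. Quant. Grav. \textbf{28} (2011) 125023.
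\bibitem{Chen} H.-Y.~Chen and D.E.~Holz, \emph{The loudest gravitational wave events}, arXiv:1409.0522.
\bibitem{Wang} Q.~Wang, S.~Chai and C.~Gao, \emph{Adaptive confidence intervals in Efron's Gaussian two-groups model}, arXiv:2604.26992.
\bibitem{Tsybakov} A.B.~Tsybakov, \emph{Introduction to Nonparametric Estimation}, Springer (2009).
\end{thebibliography}

\end{document}
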